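\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}

\begin{document}

\title{Colored Graphs with Long Colorful Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cycle in an edge-colored complete graph is colorful if no color is repeated on it. We show that a colorful $m$-cycle forces a colorful $n$-cycle whenever $m\ge 2n-2$, unless $m$ is odd and $n$ is even, or $m\equiv0$ and $n\equiv2\pmod 4$. These exceptions are known to be genuine, and the previous bounds on $m$ were quadratic in $n$. We then show that no $m$ with $n<m\le 3n/2-2$ forces a colorful $n$-cycle.
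\end{abstract}

\maketitle

\section{Introduction}

The spectrum of an edge-colored complete graph is the set of lengths in which it has no colorful cycle. Ball, Pultr and Vojt\v{e}chovsk\'y \cite{BPV} observed that a spectrum is closed under the operation $m+n-2$, and asked which sets are spectra. We determine exactly what a single member $n$ of a spectrum implies about the lengths from $2n-2$ on. Put
\[
p(n)=\begin{cases}1&\text{if $n$ is odd,}\\ 2&\text{if $n\equiv0\pmod4$,}\\ 4&\text{if $n\equiv2\pmod4$.}\end{cases}
\]
Our main result (Theorem \ref{Th:Main}) is that \emph{if there is no colorful $n$-cycle, then there is no colorful $m$-cycle for any $m\ge2n-2$ with $m\equiv2\pmod{p(n)}$}.

The proof studies the chords of a shortest offending cycle. Section \ref{Sec:Ground} gives a way of passing from one shortcut of that cycle to a shorter one. Section \ref{Sec:Types} shows that the chords spanning $n-1$ edges are colored in a rigid pattern. Even cycles are ruled out in Section \ref{Sec:Even}, and odd cycles in Section \ref{Sec:Odd}. Section \ref{Sec:Spec} draws the conclusions and shows that the coefficient $2$ cannot be replaced by anything below $3/2$. We do not determine the best coefficient.

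The closest earlier work is that of Alexeev \cite{A} and Vojt\v{e}chovsk\'y \cite{V}. For odd $n$, let $g(n)$ be the least integer such that the absence of colorful $n$-cycles excludes all lengths $m\ge g(n)$. Alexeev proved $g(n)\le2n^2$, found by computer that $g(5)=8$, $g(7)=11$ and $g(9)=15$, and asked whether $g$ is subquadratic. Our bound $g(n)\le2n-2$ answers this, and is exact for $n=5$ and off by one for $n=7,9$. For even $n$, Vojt\v{e}chovsk\'y proved that the spectrum contains a progression of difference $p(n)$ starting at $O(n^2)$, and asked whether this can be improved. Both authors first exclude a few particular lengths, such as $3n-6$ or $3n-8$, and then use the closure property. The method of restricting the color of a chord by several paths comes from \cite{BPV,A,V}. The two orientations of Section \ref{Sec:Types} appear in \cite{A,V} for those particular lengths.

\section{Groundwork}\label{Sec:Ground}

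Colored graphs are complete, and may be infinite. The \emph{spectrum} $S$ consists of the integers $n\ge2$ for which there is no colorful $n$-cycle. The one outside fact used in the proof of the main theorem is \cite[Proposition 3.1]{BPV}: if $m,n\in S$ then $m+n-2\in S$.

\emph{Until the end of Section \ref{Sec:Odd} we assume that $q\ge3$, that $n=q+2\in S$, and that $C$ is a colorful cycle of length}
\[
m=2q+\rho,\qquad \rho\ge3.
\]
Thus $2q+2\in S$. If a colorful path has $q+1$ or $2q+1$ edges, the edge joining its ends must therefore repeat one of its colors. A colorful path with $q+1$ edges is called a \emph{test path}.

Label the vertices of $C$ by the integers modulo $m$, and call the color of the edge joining $i$ and $i+1$ simply $i$. Merging colors creates no colorful cycle, so we merge all colors absent from $C$ into some color of $C$. Intervals such as $[x,y]$ and $[x,y)$ are sets of integers, read modulo $m$. Following \cite{A}, we write $x\up y$ and $x\dn y$ for the paths going up and down along $C$. A single edge is written $x\to y$.

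For $x<y<x+m$, the \emph{arc} $(x,y)$ has \emph{length} $y-x$, and its \emph{color} is that of the edge $xy$. The arc is \emph{inner} if its color $b$ lies in $[x,y)$, and $b-x$ is then its \emph{offset}. Exactly one of $(x,y)$ and $(y,x+m)$ is inner. An inner arc of length $\ell\le m-2$ can be replaced by its chord, which gives a colorful cycle of length $m-\ell+1$.

All arcs of length $q+1$ or $2q+1$ are inner. We denote the color of $(x,x+q+1)$ by
\[
f(x)\in[x,x+q].
\]
We may rotate the labeling of $C$, and we may reflect it. Reflection turns the offset $b$ of an inner arc of length $\ell$ into $\ell-1-b$.

\begin{lemma}\label{Lm:Sink}
Let $(x,y)$ have length $2u+1\le2q+1$, put $c=x+u$, and suppose $f(c)<y$. Then the color of $(x,y)$ lies in $[x,c)\cup\{f(c)\}\cup[y,c+q]$.
\end{lemma}

\begin{proof}
These are the colors of the test path $x\up c\to c+q+1\dn y$.
\end{proof}

\begin{lemma}\label{Lm:Short}
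Let $(0,\ell)$ be an inner arc of color $b$, where $\ell=\rho+2j-1\le q+\rho$ and $j\ge1$.
\begin{enumerate}
\item If $b<\ell-j$ then $f(\ell-j)<\ell$.
\item If $b\ge j$ then $0\le f(j-q-1)<j$.
\item Suppose that $\ell-j\le c\le f(c)<\ell$ and that $x=c-j+1>b$. Then the arc $(x,c+j)$, of length $\ell-\rho$, is inner. If also $f(x)<\ell$, its color is $f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the test path $\ell-j\up\ell\to m\dn\ell-j+q+1$. Its only colors in $[\ell-j,\ell-j+q]$ are those in $[\ell-j,\ell)$. Part (2) is the reflection of (1).

For (3), the test path $x\up c\to c+q+1\up m\to\ell\up c+j$ has the colors
\[
[x,c)\cup\{f(c),b\}\cup[\ell,c+j)\cup[c+q+1,m).
\]
Comparing with Lemma \ref{Lm:Sink}, we find that the color of $(x,c+j)$ lies in $[x,c)\cup\{f(c)\}\subseteq[x,\ell)$. If $f(x)<\ell$ then, since $2j\le q+1$, the path $x\to x+q+1\up m\to\ell\up c+j$ is also a test path. Its only color in $[x,\ell)$ is $f(x)$.
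\end{proof}

\section{Types and blocks}\label{Sec:Types}

\emph{In this section $\rho\le q$, and $m$ is even or $q$ is odd.} Put $\delta=\gcd(q,\rho)=\gcd(q,m)$.

Call a vertex $x$ \emph{forward} if $f(s)=f(x)$ for all $s\in[x,f(x)]$, and \emph{backward} if $f(s)=f(x)$ for all $s\in[f(x)-q,x]$. In either case all these vertices $s$ have the same \emph{type} as $x$. Reflection interchanges the two types. A vertex with $f(x)=x$ is an \emph{exit}.

\begin{proposition}\label{Pr:Types}
Every vertex has exactly one type, and the type depends only on its residue modulo $\delta$. If $x$ is forward, then $(x,x+2q+1)$ has color $f(x)$. If $x$ is forward and $x+1$ is backward, then $f(x)=x$ and $f(x+1)=x+1+q$.
\end{proposition}

\begin{proof}
Suppose that some $x$ has both types, and put $b=f(x)$. Then $f(b)=f(b-q)=b$. For $1\le u\le q$, Lemma \ref{Lm:Sink} and its reflection place the color of $(b-u,b+u+1)$ in both of the sets
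\[
[b-u,b]\cup[b+u+1,b+q],\qquad [b-q,b-u)\cup[b,b+u].
\]
That color is therefore $b$, and there is a colorful cycle of length $m-2u$. For a suitable $u$ this length is $2q+2$ if $m$ is even, and $q+2$ if $m$ is odd, a contradiction.

Now let $x$ be any vertex, and let $F\in[x,x+2q]$ be the color of $(x,x+2q+1)$. If $s\in[x,x+q]$ and $s\le F\le s+q$, the test path $x\up s\to s+q+1\up x+2q+1$ shows that $f(s)=F$. Hence either $x$ is forward and $F=f(x)$, or $x+q$ is backward.

In particular, if $x$ is backward then so is $x+q$. The converse follows by iterating around $C$. So a vertex which is not forward is backward, and the first two assertions follow. The last one is immediate from the definitions.
\end{proof}

We say that $C$ is \emph{mixed} if both types occur. In that case some residue class modulo $\delta$ consists of exits. Otherwise we reflect $C$, if necessary, so that all vertices are forward, and we say that $C$ is \emph{uniform}.

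A uniform cycle is divided into intervals, called \emph{blocks}, such that $f(x)$ is the last vertex of the block of $x$. The exits are thus the last vertices of the blocks. The \emph{depth} of a vertex is its distance from the first vertex of its block. We write $d$ for the largest depth, so that $d\le q$ and $f(x)\le x+d$ for all $x$.

\begin{lemma}\label{Lm:Offset}
Let $C$ be uniform, and let $(x,x+\ell)$ be inner, where $\ell=\rho+2j-1\le q+\rho$ and $j\ge1$. If its offset is at least $j$, then $f(x)<x+j$ and the block of $x$ has at least $q+2-j$ vertices. In particular, if its color is $f(x)$ then its offset is less than $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lm:Short}(2), the block of $x+j-q-1$ ends in $[x,x+j)$.
\end{proof}

In a uniform cycle, a \emph{short step} goes from $i$ to $i-1$ within a block. A \emph{long step} goes from $i$ to $i-\rho+1$, provided that an exit lies in $[i-\rho+1,i)$. The color of a short step is not an exit. Since $i-\rho+1\equiv i+2q+1$, the color of a long step is the exit $f(i)$ of the block being left.

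A \emph{descent} is a sequence of such steps. Its \emph{weight} is the distance traveled plus the number of edges, so a short step weighs $2$ and a long step weighs $\rho$.

\begin{lemma}\label{Lm:Descent}
Let $C$ be uniform, and let $(0,\ell)$ be an inner arc of color $b$, with $\rho<\ell\le q+\rho$. A descent from $\ell$ of weight $\ell+1-\rho$ with $e$ edges ends at $c=\rho-1+e\ge\rho$, and
\[
b\ge c\qquad\text{or}\qquad f(\ell)>c+q.
\]
\end{lemma}

\begin{proof}
The value of $c$ follows from the definition of weight. Suppose that both alternatives fail. Go from $0$ to $\ell$ by the chord, follow the descent, and continue by $c\to c+q+1\up m$. This is a cycle with $q+2$ edges. The colors of the descent, together with $f(c)$, are distinct and lie in $[c,f(\ell)]\subseteq[c,c+q]$. The other colors are $b<c$ and those in $[c+q+1,m)$. So the cycle is colorful, a contradiction.
\end{proof}

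\section{Cycles of even length}\label{Sec:Even}

\emph{In this section $m$ is even}, so that $\rho=2\eta$ with $\eta\ge2$. Call an odd positive integer $\ell$ \emph{admissible} if $\ell\equiv3\pmod4$ in case $4\mid\rho$, and if $\ell\not\equiv1\pmod\rho$ otherwise. Admissibility depends only on $\ell$ modulo $\rho$, and one of any two consecutive odd positive integers is admissible. We seek an inner arc of admissible length less than $\rho$. This is easy in the absence of large blocks.

\begin{lemma}\label{Lm:Small}
Assume that $\rho\ge q$, or else that $\rho<q$ and $C$ is either mixed or uniform with $d<\eta$. If there is an inner arc of odd length $\ell$ with $\rho<\ell\le q+\rho$, then there is one of length $\ell-\rho$.
\end{lemma}

\begin{proof}
Let the arc be $(0,\ell)$, of color $b$, and write $\ell=\rho+2j-1$. If $b<\rho$, apply parts (1) and (3) of Lemma \ref{Lm:Short} with $c=\ell-j$. The case $b\ge\ell-\rho$ is the reflection of this one. These two cases are exhaustive when $\rho\ge q$, for then $\ell\le2\rho$. So assume $\rho<q$ and $\rho\le b<\ell-\rho$. Note that $q+2-j>q/2$.

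We claim that we may assume $b<j$. In the uniform case this follows from Lemma \ref{Lm:Offset}, as blocks have at most $\eta<q/2$ vertices. In the mixed case, reflection takes care of $b\ge\ell-j$. Suppose then that $j\le b<\ell-j$, so that
\[
f(j-q-1)\ge0\qquad\text{and}\qquad f(\ell-j)<\ell.
\]
The vertices $j-q-1$ and $\ell-j$ differ by $q+\rho$, so they have the same type. If they are forward, so is all of $[j-q-1,0]$. If they are backward, so is all of $[\ell-1-q,\ell-j]$. Either way, $q+2-j$ consecutive vertices have the same type. This is impossible, because the type is nonconstant and has period $\delta\le q/2$.

In both cases there is an exit $c\in[\ell-\rho,\ell)$. Since $c\ge2j-1\ge b+j>\ell-j$, Lemma \ref{Lm:Short}(3) applies.
\end{proof}

\emph{In the next two lemmas $\rho<q$, and $C$ is uniform with $d\ge\eta$.} From any vertex there is a \emph{move} of weight $\rho$: take $\eta$ short steps if the depth is at least $\eta$, and one long step otherwise. Suppose that $k\le J$, that $k\equiv J\pmod\eta$, and that $y$ has depth at least $k$. Then $k$ short steps from $y$, followed by moves, give a descent of weight $2J$. If it has $r$ long steps, then
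\begin{equation}\label{Eq:Moves}
\text{it has $J-r(\eta-1)$ edges and ends at $y-J-r(\eta-1)$.}
\end{equation}

\begin{lemma}\label{Lm:Start}
There is an inner arc of offset $0$ and of admissible length at most $q+\rho$.
\end{lemma}

\begin{proof}
Let $[z-d,z]$ be a largest block. We first show that
\begin{equation}\label{Eq:Base}
(z-2k-\rho+1,\,z)\text{ has color $z$ whenever $d-\eta<k\le d$ and $k+\eta\le q+1$.}
\end{equation}
Put $x=z-2k-\rho+1$. The test path $z\dn z-k\to z-k+q+1\up x+m$ has the colors $[z-k,z]\cup[z-k+q+1,x+m)$. Lemma \ref{Lm:Sink} applies with $c=z-k-\eta<z-d$, and places the color in $[x,z-d)\cup[z,c+q]$. Only $z$ lies in both sets, which proves \eqref{Eq:Base}.

If $d+\eta>q$, we can take $k=q+1-\eta$ and conclude that $(z-2q-1,z)$ is not inner, which is false. So $d+\eta\le q$. Fix $k\in\{d-1,d\}$ such that $2q+1-2k$ is admissible, and put $\mu_i=2k+\rho-1+i\rho$. By \eqref{Eq:Base}, $(z-\mu_0,z)$ has color $z$. We show by induction that $(z-\mu_i,z)$ has color $z$ for all $i\ge1$ with $\mu_i\le q+\rho$.

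Rotate so that $z=\mu_i=\rho+2j-1$, where $j=k+i\eta\ge d+1$. By the induction hypothesis, $(\rho,z)$ has color $z$. Put $c=(z-1)/2$, so that $\rho\le c\le f(c)<z-d$. For $t=\rho$ and for $t=c$, the test path $z\to\rho\up t\to t+q+1\up m$ has the colors
\[
\{z,f(t)\}\cup[\rho,t)\cup[t+q+1,m).
\]
Together with Lemma \ref{Lm:Sink}, these two paths show that the color $b$ of $(0,z)$ is $z$ or $f(\rho)$.

Suppose that $b=f(\rho)$. Then $(0,z)$ is inner and $b\le\rho+d$. Take the descent \eqref{Eq:Moves} from $z$ with our $k$ and with $J=j$, and let it have $e$ edges. Since $f(z)=z\le q+\rho$, Lemma \ref{Lm:Descent} gives $b\ge\rho-1+e$. Hence $e\le d+1\le k+2$, so $r\le2$, and
\[
b\ge\rho-1+j-2(\eta-1)>j.
\]
By Lemma \ref{Lm:Offset}, some block has at least $q+2-j>j\ge d+1$ vertices. This contradiction completes the induction.

Let $\mu$ be the first $\mu_i$ exceeding $q$. The arc $(z,z+m-\mu)$ has color $z$. Its length is less than $q+\rho$ and is congruent to $2q+1-2k$ modulo $\rho$.
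\end{proof}

\begin{lemma}\label{Lm:Step}
If there is an inner arc of offset less than $\rho$ and of admissible length $\ell$, where $\rho<\ell\le q+\rho$, then there is an inner arc of offset less than $\rho$ and of length $\ell-\rho$.
\end{lemma}

\begin{proof}
Let the arc be $(0,\ell)$, and put $\lambda=\ell-\rho=2j-1\le q$. Let $h$ be the last exit before $\ell$. By Lemma \ref{Lm:Short}(1), $h\ge\ell-j$. By Lemma \ref{Lm:Short}(3), for every $x\in[\rho,h-j+1]$ the arc
\[
E_x=(x,x+\lambda)
\]
is inner and has color $f(x)$.

Suppose that all these arcs have offset at least $\rho$. Then $\lambda>\rho$, and since $\lambda$ is admissible, $\lambda=\rho+2(j-\eta)-1$ with $j-\eta\ge2$. Moreover, $[\rho,h-j+1]$ lies in a single block. The exit $a$ of that block satisfies
\begin{equation}\label{Eq:a}
h-j+1+\rho\le a\le h\qquad\text{and}\qquad a\le j+\eta-1,
\end{equation}
the last inequality by Lemma \ref{Lm:Offset} applied to $E_\rho$. It follows that $\ell$ has depth $\ell-h-1\ge3\eta$.

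Put $z=f(\ell)=f(h+\eta)$. Lemma \ref{Lm:Short}(1), applied to $E_{h-j+1}$, gives $z<h+j$. So one of our arcs, namely $E_{z-\lambda}$, ends at $z$.

Consider two descents of the form \eqref{Eq:Moves}, each with $k<\eta$: one from $\ell$ with $J=j$, and one from $z$ with $J=j-\eta$. Lemma \ref{Lm:Descent} applies to them, with the arcs $(0,\ell)$ and $E_{z-\lambda}$ respectively. In particular, neither goes below $\rho$. Their long steps start at depth less than $\eta$. Such a step from the block of $a$ would end below $\rho$, so all their long steps start in $[a+1,h+\eta]$. For either descent, \eqref{Eq:a} now gives $(r-1)(\rho-1)\le j-\eta-2$, and hence
\[
r(\eta-1)\le\tfrac12(j+\eta)-2.
\]

The first descent therefore ends at some $c\ge\frac12(j+3\eta)+1$. As the color of $(0,\ell)$ is less than $\rho\le c$, Lemma \ref{Lm:Descent} gives $z>c+q$. Since $\ell\le q+\rho$, we get $z>\ell+\frac12(j-\eta)+1$. The second descent then ends at
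\[
c'\ge z-(j-\eta)-\tfrac12(j+\eta)+2>\ell-j+3>a.
\]
But $E_{z-\lambda}$ has color $a$, and $f(z)=z\le c'+q$ because $c'\ge z-\lambda$. This contradicts Lemma \ref{Lm:Descent}.
\end{proof}

\begin{proposition}\label{Pr:Admissible}
If there is an inner arc of admissible length at most $q+\rho$, then there is one of admissible length less than $\rho$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lm:Small} repeatedly if its hypothesis holds. Otherwise start from the arc of Lemma \ref{Lm:Start} and apply Lemma \ref{Lm:Step} repeatedly.
\end{proof}

\begin{proposition}\label{Pr:Even}
Every even $m\ge2q+2$ with $m\equiv2\pmod{p(n)}$ belongs to $S$.
\end{proposition}

\begin{proof}
Let $m$ be the least counterexample, so that $m>2q+2$. The congruence is a restriction only when $4\mid q$, and it then says that $m\equiv2\pmod4$.

There is an inner arc of admissible length at most $q+\rho$. Indeed, if $\ell\in[q,q+\rho]$ then $m-\ell$ lies in the same interval, and some arc of length $\ell$ or $m-\ell$ is inner. If $4\nmid\rho$, there are at least three odd residues modulo $\rho$, and we can make both lengths admissible. If $4\mid\rho$ and $q$ is odd, any $\ell\equiv3\pmod4$ will do. If $4\mid\rho$ and $q$ is even, then $4\mid m$, so $q\equiv2\pmod4$ and $q+1$ is admissible.

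By Proposition \ref{Pr:Admissible}, there is an inner arc $(0,\lambda)$ with $\lambda$ odd and $3\le\lambda<\rho$. It yields a colorful cycle $C'$ of even length $m'=m-\lambda+1$, where $2q+2\le m'<m$. This contradicts minimality unless $4\mid q$ and $\lambda\equiv3\pmod4$.

In that case $m'=2q+\rho'$ with $4\mid\rho'$ and $\rho'\ge4$. Also $\rho<q+2$, since otherwise the colorful cycle of length $m-q$ would be a smaller counterexample. So the arc $(0,q+1)$ of $C$ becomes an arc of $C'$ of length $q+2-\lambda\equiv3\pmod4$. Its color does not occur on the complementary arc. It is therefore inner, once the colors absent from $C'$ are merged into one of its colors.

Proposition \ref{Pr:Admissible}, applied to $C'$, gives an inner arc of length $\lambda'\equiv3\pmod4$ with $\lambda'<\rho'$. Then $m'-\lambda'+1$ is a smaller counterexample.
\end{proof}

\section{Cycles of odd length}\label{Sec:Odd}

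\emph{In this section $q$ is odd, and $m$ is the least odd length greater than $2q+2$ of a colorful cycle.} We aim at a contradiction. By Proposition \ref{Pr:Even}, every length in $[2q+2,m)$ belongs to $S$. Hence
\begin{equation}\label{Eq:Min}
\text{no inner arc has length in $[2,\rho-1]$.}
\end{equation}
In particular $\rho\le q+1$. As $\rho$ is odd, $q=\rho+2w$ for some $w\ge0$, and Section \ref{Sec:Types} applies. We first rule out one highly structured coloring, and then show that it is the only possibility.

\begin{lemma}\label{Lm:Segments}
It is impossible that $\rho$ divides $q$ and that the edge $xy$ has color $x$ whenever $x\equiv0$ and $y\equiv1\pmod\rho$.
\end{lemma}

\begin{proof}
Write $q=k\rho$. Cut $C$ into the $2k+1$ segments $Q_i=[s_i,t_i]=[i\rho+1,i\rho+\rho]$, with midpoints $c_i$. The edge $t_is_j$ has color $t_i$. So the segments can be traversed in any order, each using the colors in $Q_i$.

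For $i\ne j$, follow $c_i\up t_i$, traverse $k-1$ other segments, go to the first vertex $s_l$ of one more segment, and finish by $s_l\to t_j\dn c_j$. This is a test path. It uses no color in $Q_l$, and $l$ can be any index other than $i$ and $j$. Hence the color of $c_ic_j$ lies in $[c_i,t_i]$ or in $[c_j,t_j]$. Direct the pair from $i$ to $j$ in the first case, and from $j$ to $i$ in the second.

Any three indices can be named $i,j,l$ so that $i$ is directed to $j$ and $j$ to $l$. Follow $s_i\up c_i\to c_j\to c_l\up t_l$, traverse $k-1$ other segments, and return to $s_i$. This is a colorful cycle of length $k\rho+2=n$.
\end{proof}

\begin{lemma}\label{Lm:Uniform}
The cycle $C$ is not mixed.
\end{lemma}

\begin{proof}
Suppose that $0$ is forward and $1$ is backward, so that $f(0)=0$ and $f(1)=q+1$. Then
\[
C':\quad 0\to q+1\dn1\to q+2\up m
\]
is another colorful $m$-cycle with the same colors. Number its positions from $0$ in this order. The chord of $C'$ from position $0$ to position $q+1$ has the color of the first edge it spans. The chord from position $1$ to position $q+2$ has the color of the last edge it spans. By Proposition \ref{Pr:Types} applied to $C'$, the same holds after adding any multiple of $\delta$ to the positions.

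Let $u\in[0,q]$ be a multiple of $\delta$, and look at the chords starting at positions $-u$ and $1-u$. In terms of $C$, we find that
\[
(-u,u+1)\text{ has color }-u,\qquad (1-u,u)\text{ has color $u$ if }u>0.
\]
These statements remain true after translation by multiples of $\delta$.

Taking $u=\delta$ gives an inner arc of length $2\delta+1$. Since $\rho/\delta$ is odd, \eqref{Eq:Min} forces $\rho=\delta$. Now let $x\equiv0$ and $y\equiv1\pmod\rho$. One of the two arcs between $x$ and $y$ has odd length, and that arc is a translate of one of the above. So $xy$ has color $x$, contrary to Lemma \ref{Lm:Segments}.
\end{proof}

From now on $C$ is uniform.

\begin{lemma}\label{Lm:Depth}
We have $d\le w$ and $d<\rho$.
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{Lm:Offset} with $\ell=q+1$ and $j=w+1$.

Suppose that $d\ge\rho$, and put $W=2w+2>2d$. It suffices to find a descent of weight $W$ with at least $d+2-\rho$ edges. Indeed, rotate so that it starts at $q+1$. It then ends at some $c\ge d+1$. Since $f(0)\le d$ and $f(q+1)\le q+1+d$, this contradicts Lemma \ref{Lm:Descent} for the arc $(0,q+1)$.

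Consider the descents which start at the exit of a largest block, begin with $d$ short steps, and have even weight $V\le W$. Choose one with $V$ largest. We are done if $V=W$, so let $V\le W-2$. After its last short step, the descent visits vertices $y_0,\dots,y_u=y$ by $u\ge0$ long steps.

All $y_i$ have depth $0$. Otherwise take the last $y_i$ of positive depth, make a short step from it, and continue by long steps through the exits $y_{i+1}-1,\dots,y_u-1$. This would give weight $V+2$.

Let $D$ be the depth of $y-\rho+1$, and put $t=\max(0,D-\rho+2)$. Extend the descent by a long step, $t$ short steps, and a long step. By maximality, the new weight is $W+2h$ with $0<h\le\rho+t-1$. We have $h\le d$ unless $D=d$ and $V=W-2$. If $h\le d$, delete the first $h$ steps. What remains has weight $W$ and at least $d-h+t+2\ge d+3-\rho$ edges.

Finally, let $D=d$ and $V=W-2$, so that $y-\rho+1$ is an exit. Leave the chosen descent at $y_0+1$, just before its last short step, and take long steps along
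\[
y_0+1,\ \dots,\ y_u+1,\ y-\rho+2,\ y-2\rho+3.
\]
These steps are allowed, because $y_0-1,\dots,y_u-1$ and $y-\rho+1$ are exits. The result has weight $W+2(\rho-2)$ and begins with at least $d-1$ short steps. Deleting the first $\rho-2$ of them leaves weight $W$ and at least $d+3-\rho$ edges.
\end{proof}

For $0<\lambda<m$, let $P(\lambda)$ be the statement that every arc $(x,x+\lambda)$ has color $f(x)$. We know $P(q+1)$ and $P(2q+1)$.

\begin{lemma}\label{Lm:P}\leavevmode
\begin{enumerate}
\item If $d+1<\ell<m-q$, then $P(\ell)$ implies $P(\ell+q)$.
\item $P(\lambda+\rho)$ implies $P(\lambda)$ if $\lambda$ is odd and $2d<\lambda<q+\rho$, or if $\lambda$ is even and $\rho+2d<\lambda\le q$.
\item $P(q+2\rho-1+2k)$ is false for $0\le k\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t\in[0,q]$, the test path $0\up t\to t+\ell\up\ell+q$ has the colors $[0,t)\cup\{f(t)\}\cup[t+\ell,\ell+q)$. So the color $b$ of $(0,\ell+q)$ lies in $[0,\ell+q)$. If $b\ne f(0)$, the path with $t=\min(q,\max(0,b-d-1))$ avoids $b$, which is impossible.

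(2) Let $b\in[0,m)$ be the color of $(0,\lambda)$. Suppose that $\max(0,\lambda-q)\le t<\min(\lambda,q)$. Since $d<\rho$, we have $f(2q)<m$, and $0\up t\to t+q+1\up2q\to m+\lambda$ is a test path. Hence
\begin{equation}\tag{$A_t$}
b\in[0,t)\cup\{f(t)\}\cup[t+q+1,m).
\end{equation}
Next put $\sigma=\max(0,\lambda-q)+d+1$ and $\tau=\sigma+q+\rho-1$. Then $f(0)<\sigma\le\lambda$ and $\tau\ge\lambda+\rho$. Also $\tau+d<m$, because $\sigma+d\le\rho+2w=q$. So $0\to\lambda+\rho\up\tau\to m+\sigma\up m+\lambda$ is a test path, and
\begin{equation}\tag{$B$}
b\in\{f(0)\}\cup[\sigma,\lambda)\cup[\lambda+\rho,\tau+d].
\end{equation}

We claim that $b<\lambda$. If $\lambda$ is odd, put $c=(\lambda-1)/2\ge d$, so that $f(c)<\lambda$. The claim then follows from $(A_c)$ and Lemma \ref{Lm:Sink}. If $\lambda$ is even, $(A_{\lambda-1})$ shows that $b<\lambda+\rho$ or $b\ge q+\lambda$. The claim then follows from $(B)$, since $\tau+d=q+\rho+2d<q+\lambda$.

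If $\lambda\le q$, then $(A_0)$ now gives $b=f(0)$. If $\lambda>q$, then $(A_{\lambda-q})$ gives $b<\sigma$, and $(B)$ gives $b=f(0)$.

(3) Put $\ell=q+2\rho-1+2k<m$ and $\tau=q+\rho-1+k$. Rotate so that $[k-d,k]$ is a largest block. If $P(\ell)$ holds, the $n$-cycle
\[
k\dn0\to\ell\to\rho+2k\up\tau\to k
\]
has the colors $[0,k]$, $f(\ell)$, $[\rho+2k,\tau)$ and $f(\tau)$. Here $f(\tau)<\ell$ because $d<\rho$. Also $\ell<m+k-d$ because $k+d\le2w$, and so $f(\ell)<m$. The cycle is therefore colorful, a contradiction.
\end{proof}

\begin{proposition}\label{Pr:Odd}
If $q$ is odd, every odd $m>2q+2$ belongs to $S$.
\end{proposition}

\begin{proof}
We continue with the least counterexample. Call a residue $r$ modulo $q$ \emph{good} if $P(\lambda)$ holds for all $\lambda\in[\rho,m)$ with $\lambda\equiv r\pmod q$. We represent residues in $[1,q]$. The residue $1$ is good. Put
\[
Z=\{\rho-1,\rho+1,\dots,\rho-1+2d\}\subseteq[2,q-1].
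\]
By Lemma \ref{Lm:P}(3), if $r+\rho$ is good then $r\notin Z$.

We show by induction that each of the residues $1,1-\rho,1-2\rho,\dots$ is good and lies outside $Z$. Let $r\ne1$ be the next one, so that $r+\rho$ is good and outside $Z$. Then $r\notin Z$, and there are three cases.
\begin{itemize}
\item If $r$ is odd, then $r>2d$, since otherwise $r+\rho\in Z$. Lemma \ref{Lm:P}(2) gives $P(r)$.
\item If $r$ is even and $r>\rho+2d$, the same lemma gives $P(r)$.
\item If $r$ is even and $r<\rho-1$, it gives $P(r+q)$.
\end{itemize}
In each case Lemma \ref{Lm:P}(1) shows that $r$ is good.

Thus every $r\equiv1\pmod\delta$ is good and lies outside $Z$. Since $\rho-1\in Z$, we have $\delta>1$. Since $\rho+1\notin Z$, we have $d=0$. If $\rho\ge3\delta$, the first case above has given $P(2\delta+1)$, contrary to \eqref{Eq:Min}. So $\rho=\delta$, and $(x,x+\lambda)$ has color $x$ whenever $\lambda\equiv1\pmod\rho$. This contradicts Lemma \ref{Lm:Segments}.
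\end{proof}

\section{The spectrum}\label{Sec:Spec}

We now drop the running assumptions and collect the results.

\begin{theorem}\label{Th:Main}
Let $n\ge3$. If a colored graph has no colorful $n$-cycle, then it has no colorful $m$-cycle for any $m\ge2n-2$ with $m\equiv2\pmod{p(n)}$.
\end{theorem}

\begin{proof}
For $n=3$ and $n=4$ this follows from the closure of $S$ under $m+n-2$. For $n\ge5$, combine Propositions \ref{Pr:Even} and \ref{Pr:Odd}.
\end{proof}

Say that $m$ \emph{forces} $n$ if every colored graph with a colorful $m$-cycle has a colorful $n$-cycle. Alexeev \cite{A} asked for all such pairs. We can give the answer for $m\ge2n-2$.

\begin{corollary}
Let $n\ge3$ and $m\ge2n-2$. Then $m$ forces $n$ iff $m\equiv2\pmod{p(n)}$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{Th:Main}. For odd $m$, there is a coloring with a colorful $m$-cycle and no colorful square, hence no colorful even cycle \cite[Proposition 3.5]{BPV}. There is also a coloring whose colorful cycles have exactly the lengths not congruent to $2$ modulo $4$ \cite[Section 4]{A}. These two examples cover all the remaining pairs.
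\end{proof}

In the other direction, \cite[Proposition 3.7]{BPV} shows that $n+1$ does not force an odd $n\ge5$. The next construction covers a range of lengths proportional to $n$.

\begin{proposition}\label{Pr:Lower}
If $n<m\le3n/2-2$, then $m$ does not force $n$.
\end{proposition}

\begin{proof}
Put $q=n-2$ and $s=m-n$, so that $2s+2\le q$. Put $b=q-s-1\ge s+1$ and $c=2s+1<q$. On the vertex set $[0,m-1]$, give the edge joining $i$ and $i+1$ the color $i$, for $i<m-1$. For $x\in[0,s]$, give the chord joining $x$ and $x+q+1$ the color $\beta_x$, where $\beta_x=b$ if $2x<b$, and $\beta_x=c$ otherwise. Then
\begin{equation}\label{Eq:Beta}
2x<\beta_x<2x+q-s.
\end{equation}
Let $G$ consist of the edges colored so far, and give all other edges the color $m-1$. The cycle $(0,1,\dots,m-1)$ is colorful.

A colorful $n$-cycle would contain a colorful path in $G$ with $q+1$ edges, whose ends are joined by a color not on the path. We show that there is no such path. If the path uses no chord, its ends are some $x$ and $x+q+1$, and $\beta_x$ occurs on it.

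Suppose that it uses only the chord at $x$, so that it avoids the edge joining $\beta_x$ and $\beta_x+1$. From $x$ it continues for at most $x$ steps down or at most $\beta_x-x$ steps up. From $x+q+1$ it continues for at most $s-x$ steps up or at most $x+q-\beta_x$ steps down. By \eqref{Eq:Beta}, these can total $q$ only if its ends are $\beta_x$ and $\beta_x+1$. Those ends are joined by the color $\beta_x$, which is on the path.

Suppose finally that it uses two chords, necessarily colored $b$ and $c$, with $b<c$. Both chords join $[0,b]$ to $[c+1,m-1]$, and the path stays in these two intervals, each of which has $q-s$ vertices. It begins and ends in one of them, and visits at most $s+1$ vertices of the other. So it has at most $q+1$ vertices, which is too few.
\end{proof}

\begin{corollary}
For odd $n\ge7$ we have $\frac32(n-1)\le g(n)\le2n-2$.
\end{corollary}

Between Proposition \ref{Pr:Lower} and Theorem \ref{Th:Main} there remains a window of about $n/2$ lengths. By Alexeev's computations, $7$ does not force $5$, so the bound $2n-2$ cannot be lowered for all $n$ at once. We do not know whether it is asymptotically best.

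\begin{problem}
Decide which $m$ with $3n/2-2<m<2n-2$ force $n$. In particular, does $g(n)/n$ converge, and to what?
\end{problem}

\end{document}
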